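\documentclass[fleqn]{article}
\usepackage{url,amsmath,amssymb,amsthm}

\title{Rosser provability in the natural order of proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\IS}{\mathrm{I}\Sigma_1}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\R}{\mathrm{Pr}^R}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\D}[1]{\mathbf{D#1}}

\begin{document}
\maketitle

\begin{abstract}
Kreisel and Takeuti asked whether Rosser provability is provably closed under modus ponens, and Guaspari and Solovay left open whether the Rosser sentences of a usual proof predicate are all equivalent. We answer both questions in the negative for $\mathsf{ACA}_0$, $\mathsf{GB}$ and other finitely axiomatized theories, in Tait's calculus with cut and substitution and with proofs ordered by length. In fact, the consistency statement is a conjunction of two Rosser sentences. For Peano Arithmetic with its usual axioms, and without substitution, we prove that the Rosser predicate violates the third derivability condition.
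\end{abstract}

\section{Introduction}\label{sec-intro}

Rosser \cite{Ros36} removed the hypothesis of $\omega$-consistency from the first incompleteness theorem by counting a proof of $\varphi$ only when no proof of $\neg\varphi$ precedes it. The resulting predicate $\R(u)$ defines the set of theorems of a consistent theory $T$, and yet $T$ proves $\neg\R(\gdl{\bot})$. By L\"ob's theorem \cite{Lob55}, at least one of the following conditions must therefore fail.
\begin{description}
\item[$\D2$:] $T\vdash\R(\gdl{\varphi\to\psi})\to(\R(\gdl\varphi)\to\R(\gdl\psi))$ for all sentences $\varphi,\psi$.
\item[$\D3$:] $T\vdash\R(\gdl\varphi)\to\R(\gdl{\R(\gdl\varphi)})$ for all sentences $\varphi$.
\end{description}
This argument does not tell us which one fails. The question about $\D2$ goes back to Kreisel and Takeuti \cite{KT74}. A companion question concerns \emph{Rosser sentences}, the sentences $\rho$ such that $T\vdash\rho\leftrightarrow\neg\R(\gdl\rho)$. All G\"odel sentences of $T$ are provably equivalent. Is the same true of Rosser sentences?

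If one may rearrange the proofs, then each question can be given either answer. Guaspari and Solovay \cite{GS79} showed this for Rosser sentences. For derivability conditions it follows from their work and that of Bernardi and Montagna \cite{BM84} and Arai \cite{Ara90}. Kurahashi \cite{Kur19} went further and obtained Rosser predicates satisfying all of the Hilbert--Bernays conditions. These constructions use specially designed enumerations of theorems, which change their behavior when an inconsistency comes into view. They give no information about proofs in their ordinary order. Solovay \cite{Sol03} stressed this point, and the problem of Rosser sentences for the usual proof predicate was still reported as open in \cite{Agu21}.

In this paper we leave the order of proofs alone. Proofs are derivations in Tait's sequent calculus with cut, and the G\"odel number of a proof is its text read as a number in a fixed base. As in \cite{Ara90}, formulas are in negation normal form. We prove the following.
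\begin{enumerate}
\item For $\PA$ with its usual axioms, and for its consistent r.e.\ extensions, $\D3$ fails.
\item Let $T$ be a consistent, finitely axiomatized sequential theory interpreting $\IS$, such as $\mathrm{I}\Sigma_n$ $(n\geq1)$, $\mathsf{ACA}_0$ or $\mathsf{GB}$, written in a relational language. Let the calculus have the classical rule of substitution for predicate letters. Then $\D2$ and $\D3$ both fail, and Rosser sentences are not unique. There are two Rosser sentences whose disjunction is valid and whose conjunction is equivalent to the consistency of $T$.
\item Such a pair of Rosser sentences also exists, without the substitution rule, for a definitional extension of $\PA$ given by finitely many axioms and schemata.
\end{enumerate}
We do not settle $\D2$ or uniqueness for the usual axioms of $\PA$. In particular, the two instances singled out in \cite{Sol03}, which use the calculi and numberings of Kleene and of Shoenfield, remain open.

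The difficulty is that, in a model where $T$ is inconsistent, one must compare two shortest proofs of nonstandard length \emph{exactly}. The standard self-referential estimates determine such lengths only up to a polynomial (see \cite{Pud98}). Our argument has two steps. First, one application of substitution carries an entire proof through an interpretation, so interpretations of $T$ in itself compare lengths up to an additive constant. Second, we remove the constant by padding. A proof that analyzes a block of $m$ vacuous quantifiers contains about $m^2$ symbols that can be erased. If a proof does not analyze the block, then we can change the truth value behind it at no cost. This gives inequivalent sentences whose shortest proofs provably have the same length. The principle that unanalyzed parts of a formula can be replaced is familiar from Parikh \cite{Par73}, and it underlies the quadratic lower bounds for Frege systems (see Buss \cite{Bus95}).

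Section \ref{sec-pp} fixes the proof predicates. Section \ref{sec-rpp} recalls the background on Rosser provability and expresses it in terms of lengths. Section \ref{sec-main} contains the main theorems and their proofs.

\section{Proof predicates and lengths of proofs}\label{sec-pp}

All languages are finite. Formulas are built from literals $P\vec t$, $\bar P\vec t$ and the constants $\top,\bot$ by $\land,\lor,\forall,\exists$. The negation $\neg\varphi$ is obtained by exchanging dual symbols, so $\neg\neg\varphi$ is $\varphi$. The connectives $\to$ and $\leftrightarrow$ are abbreviations. Officially, formulas are strings in Polish notation. Each logical or nonlogical symbol is one letter, and the variables are $x,x',x'',\ldots$. The letter $x$ always denotes the first variable, while $y,z,u$ range over variables. The length of a string $w$ is $|w|$. Note that $|\neg\varphi|=|\varphi|$.

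A formula is \emph{reduced} if it has no subformula of the form $\forall x\forall x\,\chi$ or $\exists x\exists x\,\chi$. Every formula is logically equivalent to a reduced one.

A \emph{sequent} is a finite, possibly empty, list of formulas, read disjunctively. We use the calculus of Tait \cite{Tai68}. Its logical initial sequents are $\top$ and $\varphi,\neg\varphi$. The structural rule (W) infers $\Gamma$ from $\Delta$ whenever all members of $\Delta$ occur in $\Gamma$. The other rules are
\[
\frac{\Gamma,\varphi\quad\Gamma,\psi}{\Gamma,\varphi\land\psi}\qquad
\frac{\Gamma,\varphi,\psi}{\Gamma,\varphi\lor\psi}\qquad
\frac{\Gamma,\varphi[z/y]}{\Gamma,\forall y\varphi}\qquad
\frac{\Gamma,\varphi[t/y]}{\Gamma,\exists y\varphi}\qquad
\frac{\Gamma,\varphi\quad\Gamma,\neg\varphi}{\Gamma},
\]
where $z$ and $t$ are free for $y$, and $z$ is not free in the conclusion. A \emph{derivation} is a sequence of sequents, each of which is initial or follows from earlier ones. It is written as one string, with a separator before each sequent.

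We also consider the rule of substitution for predicate letters (cf.\ \cite{HA50}). Let $\sigma$ assign to each predicate letter $P$ a formula $\sigma_P(\vec u)$. Free variables of $\sigma_P$ other than $\vec u$ are called parameters. The sequent $\Gamma^\sigma$ results from $\Gamma$ by replacing $P\vec t$ with $\sigma_P(\vec t)$ and $\bar P\vec t$ with $\neg\sigma_P(\vec t)$.
\begin{description}
\item[(Sub)] Infer $\Gamma^\sigma$ from $\Gamma$, provided that no bound variable or parameter of any $\sigma_P$ occurs in $\Gamma$.
\end{description}

Interpretations are one-dimensional and parameter-free, and need not preserve equality.

\begin{definition}\label{def-sys}
A \emph{system} $T$ is a consistent theory presented in one of the following ways.
\begin{enumerate}
\item An \emph{ordinary system} has a language containing $\mathcal L_A=\{0,S,+,\times,=\}$ and does not use (Sub). Its nonlogical initial sequents are the members of a primitive recursive set of reduced sentences, including the axioms of equality and of $\mathsf Q$, and the induction sequents
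\[
\neg\varphi[0/y],\ \exists y(\varphi\land\neg\varphi[Sy/y]),\ \varphi[t/y]
\]
for $\mathcal L_A$-formulas $\varphi$. Copies of this schema in other function symbols are also allowed. We let $\Theta$ be the empty list.
\item A \emph{finite system} is given by a reduced sentence $A$ of a relational language, including the equality axioms, and an interpretation of $\IS$ in $A$. Arithmetical formulas are read through this interpretation. Derivations have no nonlogical initial sequents and may use (Sub). We let $\Theta$ be $\neg A$.
\end{enumerate}
In both cases, a \emph{proof} of $\varphi$ is a derivation whose last sequent is $\Theta,\varphi$.
\end{definition}

Thus $\PA$ with its usual axioms is an ordinary system. In a finite system, a proof of $\varphi$ is a purely logical derivation of $A\to\varphi$, and (Sub) adds no theorems.

Identify the letters, in any order, with the digits $1,\ldots,b-1$. The G\"odel number of a string is
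\[
\#(s_0s_1\cdots s_{k-1})=\sum_{i<k}s_ib^i.
\]
Hence shorter strings have smaller numbers, and strings of equal length are compared at the last place where they differ.

Numerals are positional. For a digit $s<b$, let $t_s(y)$ be the term $S^s(S^b0\times y)$, and for strings put $t_{vw}(y):\equiv t_v(t_w(y))$. If $w$ is the string of digits of $n$, then $\num n$ is $t_w(0)$. In a finite system, $z=t_w(y)$ is expressed by a reduced formula $\tau_w(y,z)$. For one digit this is a fixed formula. A longer string is cut in the middle, and
\[
\tau_{vw}(y,z):\equiv\exists u\,(\tau_w(y,u)\land\tau_v(u,z)).
\]
We reuse three variables, so that $\tau_w$ has length linear in $|w|$. Then $\varphi(\num n)$ stands for $\exists y\exists z(y=0\land\tau_w(y,z)\land\varphi(z))$. In both cases, $\gdl\varphi$ is the numeral of $\#\varphi$.

Let $\Prf(u,y)$ be the direct $\Delta_1(\IS)$ formalization of ``$y$ is a proof of $u$''. Put $\PR(u):\equiv\exists y\,\Prf(u,y)$, and let $\Con$ be a reduced form of $\neg\PR(\gdl\bot)$. In $\IS$, the predicate $\PR$ is equivalent to first-order provability from the axioms of $T$. So formalized $\Sigma_1$-completeness and formalized L\"ob's theorem hold for it (see \cite{HP93}).

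We use three known facts.

\begin{fact}[see Pudl\'ak {\cite[Section 6]{Pud98}}]\label{F1}
Every polynomial-time function has a definition that is provably total and single-valued in $\IS$, and whose true numerical instances have proofs of length polynomial in the lengths of the arguments.
\end{fact}

\begin{fact}[Arithmetized completeness; Feferman \cite{Fef60}, Visser \cite{Vis18}]\label{F2}
Let $T$ be a finite system. For each sentence $\chi$, the theory $\IS+\neg\PR(\gdl\chi)$ interprets $T+\neg\chi$. Likewise, $\PA+\neg\PR_{\PA}(\gdl\chi)$ interprets $\PA+\neg\chi$, and $\PA$ proves this uniformly in $\chi$.
\end{fact}

These Henkin interpretations are obtained by inserting $\gdl\chi$ into fixed formulas. To verify an axiom under the interpretation, one applies the Tarski conditions to its subformulas. The length of this verification is bounded by an elementary function of the lengths of $\chi$ and of the axiom. In $\PA$ one can also enumerate the least representatives of the elements of the Henkin model, and so arrange that the interpretation has the whole universe as its domain and preserves equality.

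\begin{fact}\label{F3}
Every sequential finite system $T$ has an Orey sentence, that is, a sentence $\omega$ such that $T$ interprets both $T+\omega$ and $T+\neg\omega$.
\end{fact}

This is a standard consequence of Friedman's theorem (see \cite{Smo85,Vis90}): a finitely axiomatized sequential theory $U$ interprets a finitely axiomatized theory $V$ if and only if $\mathrm{I}\Delta_0+\mathsf{Exp}$ proves that the cut-free consistency of $U$ implies that of $V$. Take for $\omega$ a Rosser sentence for cut-free first-order provability in $T$. Rosser's argument needs only cuts of a fixed complexity, and $\mathrm{I}\Delta_0+\mathsf{Exp}$ can eliminate these.

Let $\ell(\varphi)$ be the least length of a proof of $\varphi$, or $\infty$ if there is none. We use this notation inside $\IS$. Unless otherwise stated, the constants hidden in $O(\cdot)$ are standard and depend only on $|\Theta|$.

\begin{lemma}\label{cost}
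Let $\varphi$ and $\psi$ be sentences.
\begin{enumerate}
\item If the sequent $\neg\varphi,\psi$ or the sequent $\Theta,\neg\varphi,\psi$ has a derivation of length $c$, then $\IS\vdash\ell(\psi)\le\ell(\varphi)+O(c)$.
\item Let $T$ be a finite system, let $K$ be an interpretation of $T$ in $T$, and suppose that $T\vdash\varphi^K\to\psi$. Then $\IS\vdash\ell(\psi)\le\ell(\varphi)+c$ for some natural number $c$. This number is bounded by an elementary function of the lengths of $K$, $\varphi$, and the proofs witnessing the hypotheses.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Append the given derivation to a proof of $\varphi$, and use (W) and one cut.

2. Let $\delta$ be the domain of $K$, and let $z$ be a new variable. Consider the definable map $r$ that fixes the elements of $\delta$ and sends everything else to $z$. Let $\sigma_P(u_1,\ldots,u_n)$ express $P^K(r(u_1),\ldots,r(u_n))$, with bound variables not occurring in $A$ or $\varphi$. If $\delta(z)$ holds, then $r$ maps the universe onto $\delta$. By induction on formulas, $T$ therefore proves $\delta(z)\to(\chi^\sigma\leftrightarrow\chi^K)$ for every sentence $\chi$. It follows that
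\[
T\vdash\forall z(\neg A^\sigma\lor\varphi^\sigma)\to\psi.
\]
Any proof of $\varphi$ ends with $\neg A,\varphi$. Continue it by (Sub) to $\neg A^\sigma,\varphi^\sigma$, and then to $\forall z(\neg A^\sigma\lor\varphi^\sigma)$. A fixed proof of the displayed implication now yields $\neg A,\psi$. The appended string does not depend on the proof of $\varphi$, and its length satisfies the stated bound.
\end{proof}

\section{Rosser provability predicates}\label{sec-rpp}

The \emph{Rosser provability predicate} of a system $T$ is
\[
\R(u):\equiv\exists y\,(\Prf(u,y)\land\forall z\le y\,\neg\Prf(\dot\neg u,z)).
\]
If $T\vdash\varphi$, then $\R(\gdl\varphi)$ is a true $\Sigma_1$ sentence and is provable in $T$. In particular, no Rosser sentence is provable. It also follows that $\D2$ implies the first of the following conditions, which in turn implies the second (see \cite{Kur19,Kur25}).
\begin{description}
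\item[$\mathbf{B_2}$:] If $T\vdash\varphi\to\psi$, then $T\vdash\R(\gdl\varphi)\to\R(\gdl\psi)$.
\item[$\mathbf{E}$:] If $T\vdash\varphi\leftrightarrow\psi$, then $T\vdash\R(\gdl\varphi)\leftrightarrow\R(\gdl\psi)$.
\end{description}

The closest earlier results allow $\Prf$ to be replaced by another formula that provably gives the same theorems.

\begin{theorem}[Guaspari and Solovay \cite{GS79}; see also \cite{vB08}]
For one such replacement, all Rosser sentences of $\PA$ are provably equivalent. For another, they are not.
\end{theorem}

\begin{theorem}[\cite{GS79,BM84,Ara90}; see also \cite{Sha91,Kur19}]
There are such replacements whose Rosser predicates satisfy $\D2$, satisfy $\D3$, and satisfy neither, respectively.
\end{theorem}

From now on $\Prf$ is the predicate of Section \ref{sec-pp}. We shall use its order only through the following proposition.

\begin{proposition}\label{order}
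$\IS$ proves the following for all sentences $\varphi$.
\begin{enumerate}
\item If $\Con$ holds, then $\R(\gdl\varphi)\leftrightarrow\PR(\gdl\varphi)$.
\item If $\neg\Con$ holds, then $\R(\gdl\varphi)$ holds if and only if either $\ell(\varphi)<\ell(\neg\varphi)$, or $\ell(\varphi)=\ell(\neg\varphi)$ and $\#\varphi<\#(\neg\varphi)$.
\item At most one of $\R(\gdl\varphi)$ and $\R(\gdl{\neg\varphi})$ holds. If $\neg\Con$ holds, then exactly one does.
\end{enumerate}
\end{proposition}

\begin{proof}
Clause 1 is immediate. Under $\neg\Con$, both $\varphi$ and $\neg\varphi$ have least proofs, and $\R(\gdl\varphi)$ says that the first is smaller. These proofs end with the strings $\varphi$ and $\neg\varphi$, which are distinct and equally long. So if the proofs have equal length, their last difference lies in these strings. This gives clause 2. Clause 3 follows from the first two, because $\neg\neg\varphi$ is $\varphi$.
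\end{proof}

\section{Main Theorems}\label{sec-main}

Our first theorem applies to all systems, and in particular to $\PA$.

\begin{theorem}\label{T1}
Every system $T$ has a Rosser sentence $\varphi$ such that
\[
\IS\vdash\R(\gdl\varphi)\to\neg\R(\gdl{\R(\gdl\varphi)}).
\]
Consequently, $\R$ does not satisfy $\D3$.
\end{theorem}

The next two theorems answer the questions of Kreisel and Takeuti and of Guaspari and Solovay for finite systems.

\begin{theorem}\label{T2}
For every sequential finite system $T$, there are logically equivalent sentences $\alpha$ and $\beta$ such that
\[
\IS\vdash\R(\gdl\alpha)\leftrightarrow\neg\Con\qquad\text{and}\qquad\IS\vdash\neg\R(\gdl\beta).
\]
Consequently, $\R$ satisfies none of $\mathbf E$, $\mathbf{B_2}$ and $\D2$.
\end{theorem}

\begin{theorem}\label{T3}
Every finite system $T$ has Rosser sentences $\rho_0$ and $\rho_1$ such that
\[
T\vdash\rho_0\lor\rho_1\qquad\text{and}\qquad T\vdash(\rho_0\land\rho_1)\leftrightarrow\Con.
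\]
Consequently, $T\nvdash\rho_0\leftrightarrow\rho_1$.
\end{theorem}

In the last theorem, defined symbols take over the role of (Sub). The calculus and the numbering are still the standard ones, but the definitions are chosen for the purpose.

\begin{theorem}\label{T4}
There is an ordinary system $T$ such that:
\begin{enumerate}
\item $T$ is a definitional extension of $\PA$, given by finitely many axioms and three copies of the induction schema;
\item the conclusion of Theorem \ref{T3} holds for $T$, with $\mathcal L_A$-sentences $\rho_0,\rho_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The table shows what is proved here. A question mark means that we do not decide the entry.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\D2$ & $\D3$ & Unique Rosser sentence\\
\hline
Sequential finite systems & No & No & No\\
\hline
The system of Theorem \ref{T4} & ? & No & No\\
\hline
$\PA$ with its usual axioms & ? & No & ?\\
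\hline
\end{tabular}
\end{center}
The choice of numerals matters only in Theorem \ref{T1}, whose proof does not apply to unary numerals.
\end{remark}

For specially constructed proof predicates, local reflection for Rosser provability can be weaker than ordinary local reflection \cite{Kur16}. This does not happen here.

\begin{corollary}
Over every sequential finite system, the schemata $\R(\gdl\varphi)\to\varphi$ and $\PR(\gdl\varphi)\to\varphi$ are equivalent.
\end{corollary}

\begin{proof}
The second schema clearly implies the first. With $\alpha,\beta$ as in Theorem \ref{T2}, $\neg\Con$ implies both $\R(\gdl\alpha)$ and $\R(\gdl{\neg\beta})$. So the first schema implies $\Con$, and Proposition \ref{order}.1 applies.
\end{proof}

We prepare the proofs with three lemmas on padding. Let $Q$ be $\forall$ or $\exists$. A \emph{run} of length $k\geq1$ is a maximal block of $k$ consecutive quantifiers $Qx$. It begins a subformula $(Qx)^k\chi$ in which $\chi$ does not begin with $Qx$, and we call $\chi$ its \emph{scope}. For a derivation $d$, let $\ex(d)$ be the sum of $k-1$ over all occurrences of runs in $d$, where $k$ is the length of the run. Let $h$ be the operation on formulas and derivations that shortens every run to length one. Finally, put
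\[
\top_m:\equiv(\forall x)^m\top\qquad\text{and}\qquad\bot_m:\equiv(\forall x)^m\bot.
\]

\begin{lemma}\label{runs}
$\IS$ proves the following for every proof $d$ of a sentence $\varphi$.
\begin{enumerate}
\item $h(d)$ is a proof of $h(\varphi)$, and $|h(d)|=|d|-2\ex(d)$.
\item Suppose that $\varphi$ has exactly one run of length greater than one, that its length is $m$, and that its scope is $\top$ or $\bot$. Let $\varphi'$ result from changing this scope to the other constant. If $2\ex(d)<m(m-1)$, then $\varphi'$ has a proof $d'$ with $|d'|\le|d|$ and $|h(d')|\le|h(d)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
First note that (Sub) never joins two runs. Indeed, if $x$ occurs in the premise, then no $\sigma_P$ binds $x$.

1. The map $h$ commutes with $\neg,\land,\lor$ and substitution of terms, and it preserves the conditions on variables. It fixes reduced formulas, and hence $\Theta$ and the nonlogical axioms. It sends an induction sequent for $\chi$ to one for $h(\chi)$. So it preserves initial sequents, (W), cuts and propositional inferences.

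Consider a quantifier inference with principal formula $Qy\,\chi$. If $y$ is $x$ and $\chi$ begins with $Qx$, then the premise and the conclusion have the same image, and we get an instance of (W). Otherwise $h(Qy\,\chi)$ is $Qy\,h(\chi)$, and we get an instance of the same rule. For (Sub), the first observation gives $h(\Gamma^\sigma)=h(\Gamma)^{h\sigma}$, where $(h\sigma)_P=h(\sigma_P)$. The equation for the length holds because each erased quantifier has two letters.

2. If runs of all the lengths $2,\ldots,m$ occurred in $d$, then $2\ex(d)\ge m(m-1)$. Since a run of length $m$ does occur, there is a $j$ with $2\le j<m$ such that no run in $d$ has length $j$. Call a run \emph{long} if its length exceeds $j$.

Fix $\kappa\in\{\top,\bot\}$. Let $g$ replace the scope of each outermost long $\forall$-run by $\kappa$, and the scope of each outermost long $\exists$-run by $\neg\kappa$. Here outermost means not lying in the scope of any long run. Choose $\kappa$ so that $g(\varphi)$ is $\varphi'$.

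The map $g$ commutes with $\neg,\land,\lor$ and substitution of terms, fixes reduced formulas, and introduces no occurrences of variables. As for $h$, it preserves initial sequents, (W), cuts, propositional inferences, (Sub), and the conditions on variables. It remains to see that $g(Qy\,\chi)$ is $Qy\,g(\chi)$ whenever $Qy\,\chi$ is the principal formula of an inference in $d$. This is clear unless that formula begins with a long run, of length $k$ say. In that case $x$ is not free in $\chi$, so $\chi$ itself belongs to the premise. It begins with a run of length $k-1\ge j$. By the choice of $j$, this run is also long, so the two scopes are replaced by the same constant.

Thus $d'=g(d)$ is a proof of $\varphi'$. Both inequalities hold because $g$ replaces whole scopes by single letters.
\end{proof}

For a reduced sentence $\psi$, define
\[
\psi^{[m]}:\equiv
\begin{cases}
\exists x\,((\top_m\land\psi)\land\top)&\text{if }\#\bot<\#\top,\\
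\exists x\,((\top_m\land\psi)\lor\bot)&\text{otherwise.}
\end{cases}
\]
This sentence is logically equivalent to $\psi$, and its last letter ensures that $\#(\neg\psi^{[m]})<\#\psi^{[m]}$. The next lemma says that it is Rosser provable only when $\psi$ wins by a margin quadratic in $m$.

\begin{lemma}\label{margin}
There is a constant $a$, depending only on $|\Theta|$, such that for every reduced sentence $\psi$ and every $m\ge a|\psi|$,
\[
\IS+\neg\Con\vdash\R(\gdl{\psi^{[m]}})\to\ell(\psi)+m^2/2<\ell(\neg\psi).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be $\psi^{[m]}$. We argue in $\IS+\neg\Con+\R(\gdl\varphi)$. Let $d$ be a shortest proof of $\varphi$. By Proposition \ref{order}.2,
\begin{equation}\label{strict}
|d|<\ell(\neg\varphi).
\end{equation}

\medskip\noindent
\textbf{Claim.} $2\ex(d)\ge m(m-1)$.

\begin{proof}
Suppose not. By Lemma \ref{runs}, the sentence obtained from $\varphi$ by replacing $\top_m$ with $\bot_1$ has a proof of length at most $|d|-2\ex(d)$. Its negation has a derivation of length $O(|\psi|)$. A cut gives the sequent $\Theta$, and one application of (W) gives $\Theta,\neg\varphi$. Since $|\varphi|=2m+O(|\psi|)$, we obtain
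\[
\ell(\neg\varphi)\le|d|-2\ex(d)+2m+O(|\psi|).
\]
Together with (\ref{strict}), this yields $\ex(d)<m+O(|\psi|)<2(m-1)$, provided that $a$ is large. The last sequent of $d$ already contributes $m-1$ to $\ex(d)$. Hence no earlier sequent contains a run of length $m$.

Consider how the last sequent $\Theta,\varphi$ is obtained. It is not initial. It does not come from a cut or from the $\exists$-rule, since a premise would then contain the run. Two cases remain.
\begin{itemize}
\item It comes from (W). The premise does not contain $\varphi$, so all of its members occur in $\Theta$. Then $\Theta,\neg\varphi$ follows from the same premise.
\item It comes from $\Theta',\chi$ by (Sub). If $\chi$ were not a literal, it would begin with $\exists x$. Then no $\sigma_P$ would bind $x$, and the run would already occur in $\chi$. So $\chi$ is a literal, with predicate letter $P$ say, and $\sigma_P$ contains a run of length $m$. Since $\Theta$ is reduced, neither $P$ nor $\bar P$ occurs in $\Theta'$. Replacing $\sigma_P$ by $\neg\sigma_P$, we infer $\Theta,\neg\varphi$ from the same premise.
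\end{itemize}
In both cases $\neg\varphi$ has a proof of length $|d|$, contrary to (\ref{strict}).
\end{proof}

The sequent $\neg h(\varphi),\psi$ has a derivation of length $O(|\psi|)$. The sequent $\psi,\neg\varphi$ has one of length $O(m)$, in which $\neg\top_m$ is introduced by (W). By Lemmas \ref{cost}.1 and \ref{runs}.1, the Claim and (\ref{strict}),
\[
\ell(\psi)\le|d|-m(m-1)+O(|\psi|)\le\ell(\neg\psi)-m^2+O(m).
\]
For large $a$, the lemma follows.
\end{proof}

The third lemma turns bounds with an additive constant into exact equalities. For reduced sentences $\gamma,\psi$ and a number $m$, define
\begin{equation}\label{rho}
\begin{aligned}
\rho_0&:\equiv(\gamma\land\top_m)\lor(\neg\gamma\land\psi),\\
\rho_1&:\equiv\neg\bigl((\gamma\land\bot_m)\lor(\neg\gamma\land\psi)\bigr).
\end{aligned}
\end{equation}
Then $\rho_0$ is logically equivalent to $\gamma\lor\psi$, and $\rho_1$ to $\gamma\lor\neg\psi$. The strings $\rho_0$ and $\neg\rho_1$ differ in just one letter, as do $\neg\rho_0$ and $\rho_1$.

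\begin{lemma}\label{equal}
There is a constant $a$, depending only on $|\Theta|$, with the following property. Suppose that
\begin{equation}\label{conv}
\IS\vdash\ell(\neg\gamma\land\chi)\le\ell(\gamma\lor\chi)+c\qquad\text{for both }\chi\in\{\psi,\neg\psi\},
\end{equation}
and that $m\ge a(c+|\gamma|+|\psi|)$. Then $\IS+\neg\Con$ proves
\[
\ell(\rho_0)=\ell(\neg\rho_1),\qquad\ell(\neg\rho_0)=\ell(\rho_1),\qquad\R(\gdl{\rho_0})\leftrightarrow\neg\R(\gdl{\rho_1}).
\]
\end{lemma}

\begin{proof}
Either let $\{\varphi,\varphi'\}=\{\rho_0,\neg\rho_1\}$ and $\chi\equiv\psi$, or let $\{\varphi,\varphi'\}=\{\neg\rho_0,\rho_1\}$ and $\chi\equiv\neg\psi$. In each of these four cases, the implications
\[
(\neg\gamma\land\chi)\to\varphi\qquad\text{and}\qquad h(\varphi)\to(\gamma\lor\chi)
\]
are instances of fixed propositional tautologies. The corresponding sequents therefore have derivations of length $O(m)$.

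We argue in $\IS+\neg\Con$. Let $d$ be a shortest proof of $\varphi$. By Lemma \ref{cost}.1, (\ref{conv}) and Lemma \ref{runs}.1,
\[
|d|\le\ell(\neg\gamma\land\chi)+O(m)\le\ell(\gamma\lor\chi)+O(m)\le|d|-2\ex(d)+O(m).
\]
Hence $2\ex(d)=O(m)$, which is less than $m(m-1)$ if $a$ is large. Lemma \ref{runs}.2 gives $\ell(\varphi')\le\ell(\varphi)$. Since the roles of $\varphi$ and $\varphi'$ can be exchanged, both equalities follow.

The strings $\rho_0$ and $\neg\rho_1$ end with $\psi$, and their negations end with $\neg\psi$. So each of $\#\rho_0<\#(\neg\rho_0)$ and $\#(\neg\rho_1)<\#\rho_1$ is equivalent to $\#\psi<\#(\neg\psi)$. By Proposition \ref{order}, $\R(\gdl{\rho_0})$ is equivalent to $\R(\gdl{\neg\rho_1})$, and thus to $\neg\R(\gdl{\rho_1})$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We construct a Rosser sentence $\psi^{[m]}$ whose fixed point equation has a proof much shorter than the margin in Lemma \ref{margin}. In this subsection, the implicit constants may depend on $T$ and on the formula $\R$, but not on $m$.

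\begin{proof}
If $e$ is the G\"odel number of a formula $\theta$ with two free variables, let $w_{e,m}$ be the string $\theta(\num e,\num m)^{[m]}$. Apart from its block $(\forall x)^m$, this string can be written down in time polynomial in $\log e$ and $\log m$. So its length $L(e,m)$ and its $i$-th letter are polynomial-time functions of $e,m,i$. We define them as in Fact \ref{F1}.

Using these definitions, let $G(e,m,i,j,y,z)$ say that $z$ is the value of $t_w(y)$, where $w$ is the segment of $w_{e,m}$ occupying the places in $[i,j)$. Then $\IS$ proves the following for $i\le k\le j\le L(e,m)$:
\begin{itemize}
\item $G$ defines a total function $y\mapsto z$ for each interval $[i,j)$;
\item if $j=i+1$, this function is $y\mapsto by+s$, where $s$ is the $i$-th letter;
\item the function for $[i,j)$ is the function for $[k,j)$ followed by that for $[i,k)$.
\end{itemize}
Now choose a reduced formula $\theta(e,m)$ expressing
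\[
\forall z\,\bigl(G(e,m,0,L(e,m),0,z)\to\neg\R(z)\bigr),
\]
and fix $e=\#\theta$. Put $\psi_m:\equiv\theta(\num e,\num m)$ and $\varphi_m:\equiv\psi_m^{[m]}$. Then $|\psi_m|=O(\log m)$, and $\varphi_m$ is $w_{e,m}$.

\medskip\noindent
\textbf{Claim.} The sentence $\psi_m\leftrightarrow\neg\R(\gdl{\varphi_m})$ has a proof of length $m(\log m)^{O(1)}$.

\begin{proof}
Cut $\varphi_m$ repeatedly in the middle. This gives $O(m)$ segments on $O(\log m)$ levels. For each segment $w$, occupying $[i,j)$, we derive
\begin{align*}
&\forall y\,G(\num e,\num m,\num i,\num j,y,t_w(y))&&\text{in an ordinary system},\\
&\forall y\forall z\,(\tau_w(y,z)\leftrightarrow G(\num e,\num m,\num i,\num j,y,z))&&\text{in a finite system}.
\end{align*}
For a single letter, this takes $(\log m)^{O(1)}$ symbols by Fact \ref{F1}.

For a longer segment $vw$, use the statements for its halves and the composition law. In an ordinary system, instantiate the statement for $v$ with the term $t_w(y)$. In a finite system, use the definition of $\tau_{vw}$. Only a bounded number of the new sequents contain $t_v,t_w$ or $\tau_v,\tau_w$, since these expressions are never taken apart. The other new sequents concern numerals of length $O(\log m)$. So the step takes $O(j-i)+(\log m)^{O(1)}$ symbols.

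The sum over all segments is $m(\log m)^{O(1)}$. Finally, take the statement for the whole string, put $y=0$, and verify the value of $L(e,m)$. The required equivalence follows with $O(m)$ further symbols.
\end{proof}

In particular, each $\varphi_m$ is a Rosser sentence. Let $\eta_m$ be the sentence $\R(\gdl{\varphi_m})$. By the Claim and Lemma \ref{cost}.1, we can fix $m$ so large that Lemma \ref{margin} applies to $\psi_m$ and $\IS$ proves
\[
\ell(\neg\eta_m)\le\ell(\psi_m)+m^2/4\qquad\text{and}\qquad\ell(\neg\psi_m)\le\ell(\eta_m)+m^2/4.
\]

We argue in $\IS+\eta_m$. Then $\varphi_m$ is provable, and so is $\eta_m$ by $\Sigma_1$-completeness. Hence $\neg\Con$ holds. By Lemma \ref{margin},
\[
\ell(\neg\eta_m)\le\ell(\psi_m)+m^2/4<\ell(\neg\psi_m)-m^2/4\le\ell(\eta_m).
\]
Therefore $\neg\R(\gdl{\eta_m})$ holds. This proves the first assertion.

If $\D3$ held, then $T$ would also prove $\eta_m\to\R(\gdl{\eta_m})$. It would then prove $\neg\eta_m$, and hence the Rosser sentence $\varphi_m$. This is impossible.
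\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
Let $\omega$ be a reduced Orey sentence of $T$, and let $\chi\in\{\omega,\neg\omega\}$. There is an interpretation $K$ of $T$ in $T$ such that $T\vdash\neg\chi^K$. In particular $T\vdash\chi^K\to\neg\chi$. By Lemma \ref{cost}.2, there is a $c$ such that
\[
\IS\vdash\ell(\neg\chi)\le\ell(\chi)+c\qquad\text{for both choices of }\chi.
\]
Take $m$ large enough for Lemma \ref{margin}, and with $m^2/2\ge c$. Put
\[
\alpha:\equiv\neg\bigl((\neg\omega)^{[m]}\bigr)\qquad\text{and}\qquad\beta:\equiv\omega^{[m]}.
\]
Both sentences are logically equivalent to $\omega$.

We argue in $\IS$. Suppose first that $\Con$ holds. A proof of $\omega$ would give a proof of $\neg\omega$. So neither $\alpha$ nor $\beta$ is provable, and neither is Rosser provable. Suppose next that $\neg\Con$ holds. Since $\ell(\omega)$ and $\ell(\neg\omega)$ differ by at most $c$, Lemma \ref{margin} gives $\neg\R(\gdl\beta)$ and $\neg\R(\gdl{\neg\alpha})$. Then $\R(\gdl\alpha)$ holds by Proposition \ref{order}.3. This proves the first assertion.

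It follows that $\R(\gdl\alpha)\to\R(\gdl\beta)$ is equivalent to $\Con$ in $\IS$. By the second incompleteness theorem, it is not provable in $T$. Hence $\mathbf E$ fails, and so do $\mathbf{B_2}$ and $\D2$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We apply Lemma \ref{equal} with $\gamma\equiv\Con$ and with $\psi$ saying that $\rho_0$ is not Rosser provable. Then $\psi$ depends on $m$, while $m$ must exceed a constant that depends on $\psi$. To meet both requirements we use a number $m$ with a very short description.

\begin{proof}
Let $M(0)=2$ and $M(k+1)=2^{M(k)}$. This function is provably total in $\IS$ and eventually dominates every elementary function. For a formula $\psi(u)$, write $\psi_k$ for $\psi(\num k)$. Let $\rho_0^k,\rho_1^k$ be the sentences (\ref{rho}) formed from $\Con$, $\psi_k$ and $M(k)$. By the fixed point theorem, choose a reduced $\psi(u)$ such that
\begin{equation}\label{fix}
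\IS\vdash\forall k\,\bigl(\psi(k)\leftrightarrow\neg\R(\#\rho_0^k)\bigr).
\end{equation}
Here $k\mapsto\#\rho_0^k$ is given by its primitive recursive definition.

\medskip\noindent
\textbf{Claim 1.} $\IS$ proves: if $\Con$ holds, then for every $k$, neither $\Con\lor\psi_k$ nor $\Con\lor\neg\psi_k$ is provable.

\begin{proof}
We argue in $\IS$ with an arbitrary $k$, which we omit from the notation. The two sentences in question are provably equivalent to $\rho_0$ and $\rho_1$. By (\ref{fix}) and $\Sigma_1$-completeness, $\psi\leftrightarrow\neg\R(\gdl{\rho_0})$ is provable.

Suppose that $\Con$ holds and $\rho_0$ is provable. Then $\R(\gdl{\rho_0})$ holds and is therefore provable. So $\neg\psi$ is provable, and hence so is $\Con$. This contradicts the formalized second incompleteness theorem.

Suppose that $\Con$ holds and $\neg\rho_0$ is provable. Then $\R(\gdl{\neg\rho_0})$ holds and is provable. By Proposition \ref{order}.3, $\psi$ is provable, and hence so is $\rho_0$. This contradicts $\Con$. We have thus shown $\PR(\gdl{\neg\rho_0})\to\neg\Con$ uniformly in $k$, so this implication is itself provable for every $k$.

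Finally, suppose that $\rho_1$ is provable. It is logically equivalent to $\neg\Con\to\neg\rho_0$. By the preceding paragraph, $\PR(\gdl{\neg\rho_0})\to\neg\rho_0$ is provable. L\"ob's theorem shows that $\neg\rho_0$ is provable, and so $\neg\Con$ holds.
\end{proof}

\medskip\noindent
\textbf{Claim 2.} There is an elementary function $c(k)$ such that, for every $k$ and both $\chi\in\{\psi_k,\neg\psi_k\}$,
\[
\IS\vdash\ell(\neg\Con\land\chi)\le\ell(\Con\lor\chi)+c(k).
\]

\begin{proof}
By Claim 1 and Fact \ref{F2}, there is an interpretation $H$ of $T+\neg(\Con\lor\chi)$ in $T+\Con$. Define $K$ by cases: it is $H$ if $\Con$ holds, and the identity otherwise. Then $K$ is an interpretation of $T$ in $T$. Under $\Con$, the sentence $(\Con\lor\chi)^K$ is false. Under $\neg\Con$, it is equivalent to $\chi$. Thus
\[
T\vdash(\Con\lor\chi)^K\to(\neg\Con\land\chi),
\]
and Lemma \ref{cost}.2 gives the inequality with some constant.

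To bound this constant, note that Claim 1 has a single proof. We use only its instance saying that $\Con$ implies $\neg\PR(\gdl{\Con\lor\chi})$. The sentence $\chi$ is obtained by inserting $\num k$ into a fixed formula, so this instance has a proof of length elementary in $k$. In particular, $M(k)$ is never evaluated. By the comment after Fact \ref{F2}, the lengths of $K$ and of the remaining proofs are elementary in $k$ as well.
\end{proof}

Fix $k$ such that $M(k)\ge a(c(k)+|\Con|+|\psi_k|)$, where $a$ is the constant of Lemma \ref{equal}. Write $\psi,\rho_0,\rho_1$ for $\psi_k,\rho_0^k,\rho_1^k$. We verify in $T$ that $\rho_i\leftrightarrow\neg\R(\gdl{\rho_i})$ for $i=0,1$.

If $\Con$ holds, then both $\rho_i$ are true. By Claim 1, neither is provable, so neither is Rosser provable.

If $\neg\Con$ holds, then $\rho_0$ is equivalent to $\psi$ and $\rho_1$ to $\neg\psi$. By (\ref{fix}), $\rho_0$ is equivalent to $\neg\R(\gdl{\rho_0})$, and $\rho_1$ to $\R(\gdl{\rho_0})$. By Claim 2 and Lemma \ref{equal}, the latter is equivalent to $\neg\R(\gdl{\rho_1})$.

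Hence $\rho_0$ and $\rho_1$ are Rosser sentences. They are logically equivalent to $\Con\lor\psi$ and $\Con\lor\neg\psi$. So their disjunction is valid and their conjunction is equivalent to $\Con$. If they were equivalent in $T$, then $T$ would prove the Rosser sentence $\rho_0$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

In the preceding proof, (Sub) was needed only for Claim 2. We now obtain that claim by renaming function symbols, which does not change the length of a proof.

\begin{proof}
In this proof, $\Con$ and $\PR$ refer to $\PA$. Extend $\mathcal L_A$ by two copies $0_i,S_i,+_i,\times_i$ $(i=0,1)$ of its function symbols. For an expression $E$, let $E^{(i)}$ result from giving every function symbol of $E$, whether indexed or not, the index $i$.

For an $\mathcal L_A$-sentence $\chi$, define an interpretation $K_\chi$ by cases. If both $\Con$ and $\neg\PR(\gdl{\Con\lor\chi})$ hold, it is the Henkin interpretation of $\PA+\neg(\Con\lor\chi)$, with the whole universe as its domain and with true equality. Otherwise it is the identity. By Fact \ref{F2}, $\PA$ proves that every $K_\chi$ is an interpretation of $\PA$ in $\PA$.

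Given an $\mathcal L_A$-sentence $\psi$, let $\Lambda_\psi$ be a reduced conjunction of explicit definitions of the new symbols. It defines those of index $0$ as the operations of $K_\psi$, and those of index $1$ as the operations of $K_{\neg\psi}$. Let $T[\psi]$ be the ordinary system whose nonlogical initial sequents are those of $\PA$, their two indexed copies, and $\Lambda_\psi$. The indexed copies follow from $\PA+\Lambda_\psi$. So $T[\psi]$ is a definitional extension of $\PA$ of the required form. Moreover, $\PA$ proves, uniformly in $\psi$, that $T[\psi]$ and $\PA$ have the same $\mathcal L_A$-theorems. In particular, the consistency of $T[\psi]$ is provably equivalent to $\Con$.

The Rosser predicate of $T[\psi]$ is definable with $\#\psi$ as a parameter. Keeping the notation of the preceding subsection, choose a reduced $\psi(u)$ such that
\[
\PA\vdash\forall k\,\bigl(\psi(k)\leftrightarrow\neg\R_{T[\psi_k]}(\#\rho_0^k)\bigr).
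\]
By the provable conservativity just noted, the proof of Claim 1 goes through in $\PA$.

We verify Claim 2 for the system $T_k=T[\psi_k]$. Put $\Lambda\equiv\Lambda_{\psi_k}$, $\chi_0\equiv\psi_k$ and $\chi_1\equiv\neg\psi_k$. By Claim 1, $K_{\chi_i}$ is the Henkin interpretation if $\Con$ holds, and the identity otherwise. Therefore $T_k$ proves
\[
(\neg\Con)^{(i)}\qquad\text{and}\qquad(\Con\lor\chi_i)^{(i)}\to(\neg\Con\land\chi_i).
\]
It also proves $\Lambda^{(i)}$. Indeed, this sentence says that, within the $i$-th copy of arithmetic, both interpretations are the identity, and that follows from $(\neg\Con)^{(i)}$. As before, these three proofs have lengths elementary in $k$.

Let $d$ be any $T_k$-proof of $\Con\lor\chi_i$. The string $d^{(i)}$ has the same length as $d$, and all of its inferences are correct. Every initial sequent other than $\Lambda$ is sent to an initial sequent. Put the fixed proof of $\Lambda^{(i)}$ in front of $d^{(i)}$. Each line $\Lambda^{(i)}$ then follows by (W), so we have a proof of $(\Con\lor\chi_i)^{(i)}$. Appending a fixed derivation gives a proof of $\neg\Con\land\chi_i$. This transformation is verifiable in $\IS$, and it adds a number of symbols that is elementary in $k$ and independent of $d$. So Claim 2 holds.

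Since $\Theta$ is empty, the constant $a$ of Lemma \ref{equal} is the same for all the systems $T_k$. For large $k$, the last part of the proof of Theorem \ref{T3} therefore applies to $T=T_k$.
\end{proof}

\end{document}
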